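\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gD}{\Delta}
\newcommand{\tf}{\textsc{f}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\mathrm{Var}}

\begin{document}

\title[Disorder and big jumps: a short proof]{A short proof that disorder suppresses the big jump in generalized pinning models}
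\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a generalized pinning model the energy contains a concave function of the contact fraction. The homogeneous version may have a regime in which one gap between contacts is macroscopic. Giacomin and Havret proved that any amount of disorder removes this regime, and that the free energy is then smooth throughout the localized phase.

We give a short proof of their theorem under the same hypotheses. Replacing the concave function by one of its tangent lines shows that the generalized model is dominated, up to a subexponential factor, by a single standard pinning model. All the claims follow from this comparison. We need neither the model with a fixed number of contacts nor the strict convexity of the free energy. The three known results on the standard model that both proofs use are given short proofs in the appendices.
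\end{abstract}

\maketitle

\section{Introduction of the model and results}

\subsection{Big jumps, disorder and pinning models}

A pinning model is a renewal process that receives a reward or a penalty at each of its points, the \emph{contacts}. When the reward increases, the model passes from a delocalized phase to a localized one, in which the contacts have positive density \cite{cf:GB}. For circular DNA the energy depends on the number of contacts in a nonlinear way, and a third regime may appear \cite{cf:BKM,cf:KBM}. There the contact density is positive, yet one gap, the \emph{big jump}, covers a positive fraction of the system.

Giacomin and Havret \cite{cf:GH} placed these examples in a general class of models, and their main theorem says that the third regime does not survive disorder. We are aware of two approaches to this phenomenon. Both go through the model \emph{conditioned on the number of contacts}.

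\medskip

\begin{enumerate}
\item In \cite{cf:GH} the free energy of the conditioned model is constructed by superadditivity, together with a surgery that makes the convergence locally uniform in the density. The free energy of the standard model is shown to have a positive second derivative, so that smoothness can be carried through two Legendre transforms. The path estimates are transferred first to the conditioned model and then to the generalized one.
\item Giacomin and Zamparo \cite{cf:GZ2} prove a quenched local central limit theorem for the number of contacts, building on the correlation estimates of \cite{cf:GZ1}. This takes more work and gives more: the largest gap in a system of size $N$ is $O(\log N)$.
\end{enumerate}

\medskip

Our purpose is to prove the theorem of \cite{cf:GH} without conditioning. We compare the generalized model directly with one standard model, whose parameter solves a scalar equation.

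\subsection{The generalized pinning model}

The setting is that of \cite{cf:GH}. Under $\bP$, the set $\tau\subset\bbN\cup\{0\}$ is a renewal process started at $0$. Its inter-arrival law $K(\cdot)$ is a probability on $\bbN=\{1,2,\ldots\}$ such that
\begin{equation}
\label{eq:K}
K(n)>0 \ \text{ for every } n \qquad\text{and}\qquad K(n)\stackrel{n\to\infty}\sim \frac{C_K}{n^{1+\ga}}\,,
\end{equation}
with $\ga>0$ and $C_K>0$. We write $\gd_n$ for the indicator of $\{n\in\tau\}$ and $m_N:=\gd_1+\cdots+\gd_N$. The largest gap between consecutive points of $\tau\cap[0,N]$ is denoted by $\eta_{1,N}$.

The disorder $(\go_n)_{n\in\bbN}$ has law $\bbP$. It is an IID sequence of centered variables of unit variance, independent of $\tau$, and $\gl(s):=\log\bbE[e^{s\go_1}]$ is finite for all $s\in\bbR$.

\begin{definition}
\label{def:Psi}
For $1\le m\le N$ let $\Psi(m,N):=Q(m,N)\exp(NH(m/N))$, where:
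\begin{enumerate}
\item $H:[0,1]\to[-\infty,\infty)$ is concave and continuous, and it is finite and real analytic on $(0,1)$;
\item $Q\ge0$ and, given $b>0$ and $0<u<v<1$, there are $c,C>0$ such that
\begin{equation}
\label{eq:Q}
Q(m,N)\le Ce^{bN}\ \text{ for all } m\le N\,,\qquad Q(m,N)\ge ce^{-bN}\ \text{ if } m/N\in[u,v]\,.
\end{equation}
\end{enumerate}
\end{definition}

We set $H'(0):=\lim_{\rho\searrow0}H'(\rho)\in(-\infty,\infty]$. If $H'(0)$ is finite, then so is $H(0)$. One of the claims below requires that $H'(0)<\infty$ and that, for some $c_H>0$,
\begin{equation}
\label{eq:cH}
H'(\rho)\stackrel{\rho\searrow0}=H'(0)-c_H\rho+o(\rho)\,.
\end{equation}

For $\gb\ge0$ and $h\in\bbR$ the partition function and the free energy are
\begin{equation}
\label{eq:ZPsi}
\begin{split}
Z^\Psi_{N,h}&:=\bE\Big[\exp\Big(\sum_{n=1}^N(\gb\go_n+h)\gd_n\Big)\Psi(m_N,N)\,\gd_N\Big]\,,\\
\tf_H(\gb,h)&:=\lim_{N\to\infty}\frac1N\log Z^\Psi_{N,h}\,.
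\end{split}
\end{equation}
The corresponding Gibbs law of $\tau\cap[0,N]$ is $\bP^\Psi_{N,h}$; the dependence on $\go$ and $\gb$ is left implicit. The critical point is $h_c^H(\gb):=\inf\{h:\tf_H(\gb,h)>H(0)\}$. The \emph{standard model} is the case $\Psi\equiv1$, for which we write $\tf(\gb,h)$ and $h_c(\gb)$.

\subsection{Results}

The next statement is the main theorem of \cite{cf:GH} (Theorem~1.7 in the arXiv version), with exponential rates added in part (2).

\begin{theorem}
\label{th:main}
Let $\gb>0$. For every $h$ the limit in \eqref{eq:ZPsi} exists $\bbP$-a.s.\ and is not random, and $\tf_H(\gb,\cdot)\in C^1(\bbR)$. Moreover:
\begin{enumerate}
\item $h_c^H(\gb)=h_c(\gb)-H'(0)$, which is finite if and only if $H'(0)<\infty$, and $\tf_H(\gb,\cdot)$ is $C^\infty$ on $(h_c^H(\gb),\infty)$. If $H'(0)<\infty$, there are $C_\gb,\gD>0$ such that
\begin{equation}
\label{eq:smoothingH}
\tf_H(\gb,h_c^H(\gb)+y)\le H(0)+C_\gb\, y^2\qquad\text{for } y\in[0,\gD]\,.
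\end{equation}
If \eqref{eq:cH} holds and $\ga\in(0,1/2)$, there is $\gb_\ga>0$ such that for $\gb\le\gb_\ga$
\begin{equation}
\label{eq:sharpH}
\tf_H(\gb,h_c^H(\gb)+y)-H(0)\stackrel{y\searrow0}\sim\tf_H(0,h_c^H(0)+y)-H(0)\,.
\end{equation}
\item For every $h\in\bbR$ and $\gep>0$ we have $\bbP$-a.s.
\begin{equation}
\label{eq:contact}
\limsup_{N\to\infty}\frac1N\log\bP^\Psi_{N,h}\Big(\Big|\frac{m_N}N-\partial_h\tf_H(\gb,h)\Big|>\gep\Big)<0\,,
\end{equation}
and, if $h>h_c^H(\gb)$,
\begin{equation}
\label{eq:nojump}
\limsup_{N\to\infty}\frac1N\log\bP^\Psi_{N,h}\big(\eta_{1,N}>\gep N\big)<0\,.
\end{equation}
\end{enumerate}
\end{theorem}

\medskip

Some comments on the statement and on the proof:
\begin{enumerate}
\item In \cite{cf:GH} the square in \eqref{eq:smoothingH} is printed as $(h-h_c(\gb))^2$, with $h=h_c^H(\gb)+y$. That version follows from ours: the two coincide if $H'(0)=0$, and otherwise it suffices to take $\gD\le|H'(0)|/2$.
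\item The standard model to which we compare has the parameter $x$ that solves
\[
x-H'\big(\partial_x\tf(\gb,x)\big)=h\,.
\]
In the localized phase the left-hand side has derivative at least $1$, by convexity of $\tf$ and concavity of $H$. For this reason strict convexity is not needed.
\item The proof of Theorem~\ref{th:main} ends with Section~\ref{sec:paths}. It replaces Sections~2, 5 and~6 and Appendix~B of \cite{cf:GH}, and it uses no result of that paper. It relies on three known facts about the standard model, \ref{P:smooth}--\ref{P:irrel} below, which \cite{cf:GH} quotes as well. We prove these in the appendices, so that no part of the difficulty is left to a reference.
\end{enumerate}

\begin{rem}
\label{rem:credit}
Linearizing a function of an extensive observable at a self-consistent point is a classical device. It underlies the equivalence of ensembles and Fisher's renormalization of critical exponents \cite{cf:Fisher}. The tilt in our lower bound is that of the G\"artner--Ellis theorem \cite{cf:DZ}; for the large deviations of the contact density see \cite[Sec.~1.3]{cf:GZ2}. The idea that an exponential bound on long gaps survives a change of ensemble is already in \cite[Sec.~5]{cf:GH}. Our contribution is to reduce the whole theorem to one comparison, Proposition~\ref{th:compare}. The sources of the arguments in the appendices are indicated there.
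\end{rem}

\subsubsection*{Organization of the paper}
\begin{itemize}[leftmargin=5.5mm]
\item Section~\ref{sec:standard} collects what we need about the standard model.
\item Section~\ref{sec:compare} contains the comparison and the proof of Theorem~\ref{th:main}(1).
\item Section~\ref{sec:paths} contains the proof of Theorem~\ref{th:main}(2).
\item Appendices~\ref{sec:Cinfty}, \ref{sec:smoothing} and~\ref{sec:irrel} prove \ref{P:smooth}, \ref{P:smoothing} and~\ref{P:irrel}.
\end{itemize}
The letters $c$ and $C$ denote positive non random constants that may change from line to line and never depend on the size of the system.

\section{The standard pinning model}
\label{sec:standard}

We call $x$ the pinning parameter of the standard model, and we abbreviate $\tf(x)=\tf(\gb,x)$ and $h_c=h_c(\gb)$. Set $\xi_n:=e^{\gb\go_n+x}$. The weight of $A=\{t_0<\cdots<t_m\}$ is
\[
w(A):=\prod_{k=1}^mK(t_k-t_{k-1})\,\xi_{t_k}\,,
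\]
and $Z_{i,j}$ is the total weight of the sets with minimum $i$ and maximum $j$ (so $Z_{i,i}=1$). The partition function is $Z_N(x):=Z_{0,N}$, the Gibbs law is $\bP_{N,x}(A):=w(A)/Z_N(x)$, and we put $a_N(x):=\bbE\log Z_N(x)$. For $i<j\le k$ we have
\begin{equation}
\label{eq:super}
Z_{i,k}\ge Z_{i,j}Z_{j,k}\qquad\text{and}\qquad Z_{i,j}\ge K(j-i)\,\xi_j\,.
\end{equation}
Adding a point $n$ that splits a gap of length $g$ into $p+q$ multiplies the weight by $\xi_nK(p)K(q)/K(g)$. By \eqref{eq:K}, and since $1/g\le g/(pq)\le2$, this gives
\begin{equation}
\label{eq:insert}
c\,g^{-1-\ga}\,\xi_n\,\le\,\frac{w(A\cup\{n\})}{w(A)}\,\le\,C\,\xi_n\,.
\end{equation}

We use the following known properties. The first one is textbook material \cite[Ch.~2 and~4]{cf:GB}.

\medskip

\begin{enumerate}[label={({\bfseries P\arabic*})}]
\item\label{P:basic} By \eqref{eq:super} and Kingman's ergodic theorem, $N^{-1}\log Z_N(x)$ converges a.s.\ to $\tf(x)=\lim_Na_N(x)/N=\sup_Na_N(x)/N$. These functions of $x$ are convex, non decreasing and $1$-Lipschitz, so one null set serves for all $x$. The point $h_c$ is finite, $\tf=0$ on $(-\infty,h_c]$ and $\tf>0$ on $(h_c,\infty)$. Jensen's inequality gives $\tf(\gb,x)\le\tf(0,x+\gl(\gb))$. Finally $h_c(0)=0$ and, for $y>0$, the number $f=\tf(0,y)$ solves $\sum_nK(n)e^{y-fn}=1$. If $\ga<1$, then $\tf(0,y)\sim c_\ga y^{1/\ga}$ as $y\searrow0$, with $c_\ga>0$.
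\item\label{P:smooth} For every $\gb\ge0$, $\tf$ is $C^\infty$ on $(h_c,\infty)$ \cite{cf:GTalea,cf:GZ1}.
\item\label{P:smoothing} For every $\gb>0$ there are $C_\gb,\gD>0$ such that $\tf(h_c+y)\le C_\gb y^2$ for $y\in[0,\gD]$ \cite{cf:GTsmooth,cf:CdH}.
\item\label{P:irrel} If $\ga<1/2$, there is $\gb_\ga>0$ such that for $\gb\le\gb_\ga$ we have $h_c(\gb)=-\gl(\gb)$ and $\tf(\gb,h_c(\gb)+y)\sim\tf(0,y)$ as $y\searrow0$. See \cite{cf:GTirrel} for Gaussian disorder, and also \cite{cf:Alexander,cf:Toninelli,cf:Lacoin}.
\end{enumerate}

\medskip

We add two elementary estimates. The use of negative moments to control gaps goes back to \cite{cf:AZ,cf:GTalea}.

\begin{lemma}
\label{th:elementary}
Let $x_0>h_c$.
\begin{enumerate}
\item There are $c,C>0$ such that $\bbE\,\bP_{N,x}(\eta_{1,N}>L)\le CNe^{-cL}$ for all $x\ge x_0$, $N\in\bbN$ and $L>0$.
\item $0<\tf'(x_0)<1$.
\end{enumerate}
\end{lemma}

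\begin{proof}
(1) Since $Z_{0,N}\ge Z_{0,i}Z_{i,j}Z_{j,N}$, the probability that $i<j$ are consecutive contacts is at most $r_{i,j}:=K(j-i)\xi_j/Z_{i,j}\le1$. This ratio is non increasing in $x$, so we may take $x=x_0$. Choose $\ell$ with $a_\ell(x_0)>0$. The function $s\mapsto\bbE[Z_\ell^{-s}]$ is finite on $\bbR$ and has derivative $-a_\ell(x_0)<0$ at $0$. Hence $\bbE[Z_\ell^{-2s}]<1$ for some $s\in(0,1)$. Cut $[i,j]$ into blocks of length $\ell$ and a shorter remainder. Then \eqref{eq:super} and independence give $\bbE[Z_{i,j}^{-2s}]\le Ce^{-c(j-i)}$, and so
\[
\bbE[r_{i,j}]\le\bbE[r_{i,j}^s]\le\bbE[\xi_1^{2s}]^{1/2}\,\bbE[Z_{i,j}^{-2s}]^{1/2}\le Ce^{-c(j-i)}\,.
\]
It remains to sum over $0\le i<N$ and $j>i+L$.

(2) The derivative exists by \ref{P:smooth}, and it is positive by convexity. For $0<n<N$ the upper bound in \eqref{eq:insert} gives $\bP_{N,x_0}(n\notin\tau)\ge1/(1+C\xi_n)$. Since $a_N'(x_0)=\bbE\,\bE_{N,x_0}[m_N]$, and $a_N'(x_0)/N\to\tf'(x_0)$ by convexity, we get $\tf'(x_0)\le1-\bbE[1/(1+C\xi_1)]<1$.
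\end{proof}

\section{Exploiting the tangent line: proof of Theorem~\ref{th:main}(1)}
\label{sec:compare}

In this section either $\gb>0$, or $\gb=0$ and $\ga<1/2$. The second case is needed only for the right-hand side of \eqref{eq:sharpH}. In both cases $\tf(h_c+y)=O(y^2)$, by \ref{P:smoothing} or by \ref{P:basic}. Convexity gives
\begin{equation}
\label{eq:slope}
0\le\tf'(h_c+y)\le\tf(h_c+2y)/y\qquad\text{for }y>0\,,
\end{equation}
so $\tf\in C^1(\bbR)$ and $\tf'(h_c)=0$.

\subsection{The effective pinning parameter}

Set $h_*:=h_c-H'(0)\in[-\infty,\infty)$ and
\[
\Phi(x):=x-H'(\tf'(x))\qquad\text{for }x>h_c\,.
\]
By \ref{P:smooth} and Lemma~\ref{th:elementary}(2), $\Phi$ is $C^\infty$, and
\[
\Phi'=1-H''(\tf')\,\tf''\ge1\,.
\]
Moreover $\Phi(x)\to h_*$ as $x\searrow h_c$, because $\tf'(h_c)=0$. Thus $\Phi$ is a $C^\infty$ diffeomorphism from $(h_c,\infty)$ onto $(h_*,\infty)$. We define
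\[
x_h:=\begin{cases}\Phi^{-1}(h)&\text{if }h>h_*\,,\\ h+H'(0)&\text{if }h\le h_*\,,\end{cases}
\qquad\text{and}\qquad\rho_h:=\tf'(x_h)\,.
\]
Both are continuous on $\bbR$ and $C^\infty$ on $(h_*,\infty)$. If $h>h_*$, then $x_h>h_c$ and $\rho_h\in(0,1)$. If $h\le h_*$, then $x_h\le h_c$ and $\rho_h=0$. In either case
\begin{equation}
\label{eq:fixed}
x_h=h+H'(\rho_h)\,,
\end{equation}
and, as $H$ lies below its tangent at $\rho_h$,
\begin{equation}
\label{eq:tangent}
(h-x_h)\,r+H(r)\le H(\rho_h)-\rho_hH'(\rho_h)\qquad\text{for every }r\in[0,1]\,.
\end{equation}

\subsection{The comparison}

\begin{proposition}
\label{th:compare}
Almost surely, for every $h$ the limit in \eqref{eq:ZPsi} exists and
\begin{equation}
\label{eq:formula}
\tf_H(\gb,h)=\tf(x_h)+H(\rho_h)-\rho_hH'(\rho_h)\,.
\end{equation}
Moreover, with an $o(N)$ that does not depend on the event $E$,
\begin{equation}
\label{eq:dominate}
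\bP^\Psi_{N,h}(E)\le e^{o(N)}\,\bP_{N,x_h}(E)\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\go$ such that the convergence in \ref{P:basic} holds for all $x$. For $t,\gep>0$ Markov's inequality gives
\[
\bP_{N,x}\Big(\pm\Big(\frac{m_N}N-\tf'(x)\Big)>\gep\Big)\le e^{-Nt(\gep\pm\tf'(x))}\,\frac{Z_N(x\pm t)}{Z_N(x)}\,.
\]
The exponential rate of the right-hand side is $\tf(x\pm t)-\tf(x)\mp t\tf'(x)-t\gep$, which is negative for small $t$. So, for every $x\in\bbR$ and $\gep>0$,
\begin{equation}
\label{eq:LLN}
\limsup_{N\to\infty}\frac1N\log\bP_{N,x}\Big(\Big|\frac{m_N}N-\tf'(x)\Big|>\gep\Big)<0\,.
\end{equation}
Next, whatever the value of $x$, a configuration $A$ with $m_N=rN$ contributes to $Z^\Psi_{N,h}$ the amount
\begin{equation}
\label{eq:weight}
Z_N(x)\,\bP_{N,x}(A)\;Q(m_N,N)\exp\big(N[(h-x)r+H(r)]\big)\,.
\end{equation}
Call $f_h$ the right-hand side of \eqref{eq:formula}.

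\smallskip

\emph{Upper bound.} Take $x=x_h$. By \eqref{eq:Q} and \eqref{eq:tangent}, the quantity \eqref{eq:weight} is at most $e^{Nf_h+o(N)}\bP_{N,x_h}(A)$, uniformly in $A$. Both claims will therefore follow once we show that $Z^\Psi_{N,h}\ge e^{Nf_h-o(N)}$.

\smallskip

\emph{Lower bound.} Take any $x>h_c$, so that $\tf'(x)\in(0,1)$. Sum \eqref{eq:weight} over the configurations with $|r-\tf'(x)|\le\gep$. Their $\bP_{N,x}$-probability tends to one by \eqref{eq:LLN}, and for small $\gep$ the lower bound in \eqref{eq:Q} applies to them. Letting $N\to\infty$ and then $\gep\searrow0$ we find
\begin{equation}
\label{eq:lower}
\liminf_{N\to\infty}\frac1N\log Z^\Psi_{N,h}\ge\tf(x)+(h-x)\tf'(x)+H(\tf'(x))\,.
\end{equation}
If $h>h_*$, the right-hand side equals $f_h$ at $x=x_h$. If $h\le h_*$, we let $x\searrow h_c$: the right-hand side tends to $H(0)$, which is $f_h$ in this case.
\end{proof}

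\subsection{Regularity and critical behavior}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
We omit $\gb$ from $\tf_H$. By \eqref{eq:formula}, $\tf_H$ is continuous on $\bbR$, equal to $H(0)$ for $h\le h_*$, and $C^\infty$ on $(h_*,\infty)$. On this half-line \eqref{eq:fixed} yields
\begin{equation}
\label{eq:derivative}
\tf_H'(h)=\rho_h\,\frac{\mathrm d}{\mathrm dh}\big(x_h-H'(\rho_h)\big)=\rho_h\,.
\end{equation}
Since $\rho_h$ is continuous and vanishes for $h\le h_*$, we have $\tf_H\in C^1(\bbR)$ and $\tf_H'(h)=\rho_h$ for every $h$. Taking $r=0$ in \eqref{eq:tangent} shows that
\begin{equation}
\label{eq:left}
\tf_H(h)\ge H(0)+\tf(x_h)\,,
\end{equation}
and $\tf(x_h)>0$ for $h>h_*$. Hence $h_c^H(\gb)=h_*$.

Now suppose that $H'(0)<\infty$, and let $h=h_*+y$ with $y>0$. Equation \eqref{eq:fixed} reads
\begin{equation}
\label{eq:shift}
x_h=h_c+y-\big(H'(0)-H'(\rho_h)\big)\,.
\end{equation}
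Thus $x_h\le h_c+y$, and so $\tf_H'(h_*+y)=\rho_h\le\tf'(h_c+y)$. Integrating in $y$ and recalling \eqref{eq:left} we obtain
\begin{equation}
\label{eq:sandwich}
\tf(x_h)\le\tf_H(h_*+y)-H(0)\le\tf(h_c+y)\,.
\end{equation}
The upper bound and \ref{P:smoothing} give \eqref{eq:smoothingH}.

Finally assume \eqref{eq:cH}, $\ga<1/2$ and $\gb\in[0,\gb_\ga]$. By \ref{P:basic} and \ref{P:irrel} we have $\tf(h_c+y)\sim c_\ga y^{1/\ga}$, so \eqref{eq:slope} gives $\rho_h=O(y^{1/\ga-1})=o(y)$. By \eqref{eq:cH} and \eqref{eq:shift}, $x_h-h_c\sim y$. Both bounds in \eqref{eq:sandwich} are then equivalent to $c_\ga y^{1/\ga}$. This holds for $\gb=0$ too, and \eqref{eq:sharpH} follows.
\end{proof}

\section{Path properties: proof of Theorem~\ref{th:main}(2)}
\label{sec:paths}

By \eqref{eq:dominate} it is enough to prove \eqref{eq:contact} and \eqref{eq:nojump} with $\bP_{N,x_h}$ in place of $\bP^\Psi_{N,h}$. The first is then \eqref{eq:LLN}, because $\tf_H'(h)=\tf'(x_h)$. For the second, $h>h_c^H(\gb)$ means that $x_h>h_c$. So Lemma~\ref{th:elementary}(1) gives
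\[
\bbE\sum_{N\ge1}e^{c\gep N/2}\,\bP_{N,x_h}(\eta_{1,N}>\gep N)<\infty\,,
\]
and the terms of this series are a.s.\ bounded. \qed

\begin{rem}
The proof shows where the big jump comes from. If $\gb=0$ and $\ga>1$, the right derivative of $\tf$ at $h_c=0$ is $\rho_c=1/\sum_nnK(n)>0$. The range of $\Phi$ is then only $(-H'(\rho_c),\infty)$. The interval that is missed, between $-H'(0)$ and $-H'(\rho_c)$, is the big-jump regime found in \cite{cf:GH}. Disorder closes this interval by forcing $\tf'(h_c)=0$.
\end{rem}

\appendix

\section{On the smoothness of the free energy: proof of \ref{P:smooth}}
\label{sec:Cinfty}

As in \cite{cf:GTalea,cf:GZ1}, the starting point is that two independent copies of the system are very likely to meet. Those papers go on to estimate correlation functions of all orders. We avoid this step: we show that the increments of $a_N$ converge faster than any power of $N$, and then we interpolate. The exchange of tails in Step~2 is the classical one of \cite{cf:KM}. Step~3 is a Landau--Kolmogorov inequality; see \cite{cf:GuZhao} for a related use in percolation. From Lemma~\ref{th:elementary} we use only part (1), which does not depend on \ref{P:smooth}.

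We write $O(N^{-\infty})$ for a quantity that is $O(N^{-k})$ for every $k$, uniformly for $x$ in compact subsets of $(h_c,\infty)$.

\smallskip

\emph{Step 1: two copies meet.} Let $\{N',N''\}=\{N,N+1\}$. Given $\go$, sample $A$ and $B$ independently, with probabilities proportional to $w$, among the sets running from $0$ to $N'$ and from $1$ to $N''$ respectively. Let $p=p(\go)$ be the probability that $A\cap B=\emptyset$. We claim that $\bbE[p]=O(N^{-\infty})$.

Set $L:=N^{1/(4+\ga)}$. By Lemma~\ref{th:elementary}(1), and because $1/\xi_1$ has moments of all orders, at a cost $O(N^{-\infty})$ we may assume that all gaps of $A$ and $B$ are at most $L$ and that $\xi_n\ge1/L$ for $n\le N$. Fix such $\go$ and $B$. The set $S:=B\cap[1,N-1]$ has at least $(N-1)/L$ points. If $A$ avoids $S$ and has no gap longer than $L$, then \eqref{eq:insert} gives
\[
w(A\cup T)\ge w(A)\,(cL^{-2-\ga})^{|T|}\qquad\text{for every }T\subset S\,.
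\]
Different pairs $(A,T)$ have different unions. Summing over these pairs shows that such sets $A$ have total probability at most $(1+cL^{-2-\ga})^{-|S|}\le e^{-cL}$. The claim follows.

\smallskip

\emph{Step 2: second differences.} For $N\ge2$, stationarity gives
\[
d_N:=a_{N+1}-2a_N+a_{N-1}=\bbE[X]\,,\qquad X:=\log\frac{Z_{0,N+1}\,Z_{1,N}}{Z_{0,N}\,Z_{1,N+1}}\,.
\]
Exchange the parts of $A$ and $B$ that follow their first common point. This is a weight preserving bijection between the intersecting pairs counted in the numerator and those counted in the denominator. Therefore $e^X(1-p)=1-p'$, where $p$ and $p'$ are the probabilities of Step~1 for $N'=N+1$ and $N'=N$. It follows that $\min(|X|,1)\le2(p+p')$. Also $\bbE[X^2]\le CN^2$, because $|\log Z_n|\le Cn+\gb\sum_{j\le n}|\go_j|$. Since $|X|\le(1+|X|)\min(|X|,1)^{1/2}$, the Cauchy--Schwarz inequality yields
\begin{equation}
\label{eq:dN}
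|d_N|\le CN\,\bbE[p+p']^{1/2}=O(N^{-\infty})\,.
\end{equation}

\smallskip

\emph{Step 3: interpolation.} For $k\ge1$, $\partial_x^k\log Z_N$ is the $k$-th cumulant of $m_N\in[0,N]$. Hence $|d_N^{(k)}|\le C_kN^k$ on $\bbR$. The $k$-th finite difference of $d_N$ at $x$, with step $t$, equals $t^k$ times a value of $d_N^{(k)}$ on $[x,x+kt]$. Therefore
\[
|d_N^{(k)}(x)|\le(2/t)^k\sup_{[x,x+kt]}|d_N|+kt\,C_{k+1}N^{k+1}\,.
\]
With $t=N^{-k-3}$ and \eqref{eq:dN}, the right-hand side is $O(N^{-2})$, uniformly on compact subsets of $(h_c,\infty)$. So $a_{N+1}-a_N=a_2-a_1+\sum_{n=2}^Nd_n$ converges on these sets together with all its derivatives. The limit is $\lim_Na_N/N=\tf$. \qed

\section{On the smoothing inequality: proof of \ref{P:smoothing}}
\label{sec:smoothing}

Step~1 is the rare stretch argument of \cite{cf:GTsmooth}, recast as a moment bound. Step~2 is a short version of the comparison between tilting and shifting the disorder in \cite{cf:CdH}.

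\smallskip

\emph{Step 1: a fractional moment at $x=h_c$.} For $k,\ell\in\bbN$ let $n:=(k+2)\ell$. The variables $Y_j:=\log Z_{j\ell,(j+1)\ell}$, $j=1,\ldots,k$, are independent copies of $\log Z_\ell$. A configuration may jump from $0$ to $j\ell$ and later from $(j+1)\ell$ to $n$, or it may jump directly from $0$ to $n$. Hence
\[
\log Z_n\ge\max_{j\le k}Y_j^+-C\log n-2\gb\max_{i\le n}|\go_i|\,.
\]
We have $a_n(h_c)\le n\tf(h_c)=0$ and $\bbE\max_{i\le n}|\go_i|\le\log(n\bbE e^{|\go_1|})$. So $\bbE\max_jY_j^+\le C_0\log n$, with $C_0$ independent of $k$ and $\ell$. Given $t>0$ with $q:=\bbP(Y_1>t)>0$, choose $k=\lceil1/q\rceil$. Then $\bbE\max_jY_j^+\ge t/2$ and $n\le4\ell/q$, so that $q\le4\ell e^{-t/(2C_0)}$. With $s:=1/(4C_0)$ we obtain
\begin{equation}
\label{eq:fractional}
\bbE[Z_\ell(h_c)^s]\le5\ell\qquad\text{for every }\ell\,.
\end{equation}

\smallskip

\emph{Step 2: a tilt dominates a shift.} For $\theta\in[0,1]$ let $\bbP_\theta$ be the IID law whose marginals have density $e^{\theta\go_n-\gl(\theta)}$ with respect to those of $\bbP$. Set $a_\ell(\theta,x):=\bbE_\theta\log Z_\ell(x)$. We claim that $\partial_\theta a_\ell\ge\kappa\,\partial_xa_\ell$, with $\kappa>0$ independent of $\ell$, $\theta$ and $x$.

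Fix $n\le\ell$ and view $\log Z_\ell$ as a function $g$ of $\go_n$ alone. It has the form $g(t)=\log(b_0+b_1e^{\gb t})$ with $b_0\ge0$ and $b_1>0$. Thus $e^{-\gb|t|}\le g'(t)/g'(0)\le e^{\gb|t|}$. Let $U$ and $V$ be independent, each with the law of $\go_1$ under $\bbP_\theta$. Then
\[
\begin{split}
\mathrm{Cov}_\theta(U,g(U))&=\tfrac12\,\bbE_\theta\big[(U-V)(g(U)-g(V))\big]\\
&\ge\tfrac12\,g'(0)\,\bbE_\theta\big[(U-V)^2e^{-\gb|U|-\gb|V|}\big]\,,
\end{split}
\]
while $\bbE_\theta[g'(U)]\le g'(0)\,\bbE_\theta[e^{\gb|U|}]$. The two expectations multiplying $g'(0)$ are positive and continuous in $\theta\in[0,1]$. So $\mathrm{Cov}_\theta(U,g(U))\ge\kappa\,\bbE_\theta[g'(U)/\gb]$ for some $\kappa>0$. Now average over the other variables and sum over $n$. The left-hand side becomes $\partial_\theta a_\ell$. The right-hand side becomes $\kappa\,\partial_xa_\ell$, because $g'(\go_n)=\gb\,\bP_{\ell,x}(n\in\tau)$. This proves the claim.

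\smallskip

\emph{Conclusion.} By Step~2, $t\mapsto a_\ell(t,h_c+\kappa(\theta-t))$ is non decreasing on $[0,\theta]$. The relative entropy of $\bbP_\theta$ with respect to $\bbP$ is $\theta\gl'(\theta)-\gl(\theta)\le C\theta^2$ per site. So Jensen's inequality and \eqref{eq:fractional} give
\[
s\,a_\ell(0,h_c+\kappa\theta)\le s\,a_\ell(\theta,h_c)\le\log\bbE[Z_\ell(h_c)^s]+C\theta^2\ell\le\log(5\ell)+C\theta^2\ell\,.
\]
Dividing by $s\ell$ and letting $\ell\to\infty$ we get $\tf(h_c+\kappa\theta)\le C\theta^2$ for $\theta\in[0,1]$. \qed

\section{On irrelevant disorder: proof of \ref{P:irrel}}
\label{sec:irrel}

We use the second moment method on a finite block, as in \cite{cf:Alexander}. Working with a stationary renewal makes the variance vanish, and this gives the sharp constant for a general disorder law.

Let $\ga<1/2$, and take $y>0$ so small that $f:=\tf(0,y)\le1$. Set $x:=y-\gl(\gb)$. In view of the upper bound in \ref{P:basic}, it suffices to show that $\tf(\gb,x)\ge(1-o(1))f$ as $y\searrow0$. The constants below do not depend on $y$.

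Let $\sigma$ be the stationary renewal on $\bbZ$ with inter-arrival law $K_y(n):=K(n)e^{y-fn}$. We denote its law by $\bP_y$, its density by $\rho:=1/\sum_nnK_y(n)$, and we put $u(n):=\bP_y(n\in\sigma\,|\,0\in\sigma)$. Since $K_y(n)\ge K(n)/e$ for $n\le1/f$,
\begin{equation}
\label{eq:mean}
\frac1\rho\ge\sum_{n\le1/f}nK_y(n)\ge cf^{\ga-1}\,.
\end{equation}
Choose $N:=\lceil f^{\ga-3/2}\rceil\ge1/f$. As $y\searrow0$ we have $N\rho^2\to0$ and $\log N=o(fN)$. Define
\[
W:=\bE_y\Big[\prod_{n\in\sigma\cap[1,N-1]}e^{\gb\go_n-\gl(\gb)}\Big]\,.
\]

\smallskip

\emph{Step 1: reduction to $W$.} Set $\overline K(i):=\sum_{n\ge i}K_y(n)\le e^{y-fi}$. The probability that $\sigma\cap[1,N-1]$ equals $A=\{t_1<\cdots<t_m\}$ is
\[
\rho\,\overline K(t_1)\,\overline K(N-t_m)\prod_{k=2}^mK_y(t_k-t_{k-1})
\]
if $m\ge1$. If $m=0$, it is $\rho\sum_{i\ge N}\overline K(i)\le2Ne^{y-fN}$. In both cases it is at most
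\[
CN^{2+2\ga}\,e^{-fN}e^{y(m+1)}\,\bP\big(\tau\cap[0,N]=A\cup\{0,N\}\big)\,.
\]
Multiply by $\prod_{n\in A}e^{\gb\go_n-\gl(\gb)}$ and sum over $A$. Together with $Z_N\ge K(N)\xi_N$, this gives
\[
Z_N(x)\ge cN^{-2-2\ga}\,e^{\gb\go_N-\gl(\gb)}\max\big(e^{fN}W,1\big)\,.
\]
Consequently
\[
\tf(\gb,x)\ge\frac{a_N(x)}N\ge f\,\bbP(W\ge1/2)-C\,\frac{\log N}N\,.
\]
The last term is $o(f)$ and $\bbE[W]=1$. So it remains to show that $\var(W)\to0$.

\smallskip

\emph{Step 2: the variance.} The variables $e^{\gb\go_n-\gl(\gb)}-1$ are independent and centered, with variance $\gamma:=e^{\gl(2\gb)-2\gl(\gb)}-1$. Expanding the product in $W$ and using the renewal property we get
\[
\var(W)=\sum_{\emptyset\ne S\subset[1,N-1]}\gamma^{|S|}\,\bP_y(S\subset\sigma)^2\le N\rho^2\gamma\sum_{k\ge0}(\gamma R)^k\,,
\]
where $R:=\sum_{n=1}^Nu(n)^2$. Suppose that $R\le R_0$, with $R_0$ depending only on $K(\cdot)$. Then we choose $\gb_\ga>0$ so that $\gamma R_0\le1/2$ for $\gb\le\gb_\ga$, and $\var(W)\le2\gamma N\rho^2\to0$.

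To find $R_0$, let $r:=e^{-1/N}$. For $|z|<1$ we have $\sum_{n\ge0}u(n)z^n=1/(1-\sum_nK_y(n)z^n)$. Parseval's identity on the circle $|z|=r$ gives $R\le C\int_{-\pi}^\pi D(t)^{-2}\dd t$, where $D(t)$ is the real part of the denominator at $z=re^{it}$:
\[
D(t)=\sum_nK_y(n)(1-r^n)+\sum_nK_y(n)r^n(1-\cos nt)\,.
\]
Since $1-r^n\ge n/(2N)$ for $n\le N$, \eqref{eq:mean} shows that the first sum is at least $cf^{\ga-1}/N\ge cf^{1/2}$. If $f\le|t|\le\pi$ and $n\le\pi/|t|$, then $K_y(n)r^n\ge e^{-2\pi}K(n)$ and $1-\cos nt\ge2n^2t^2/\pi^2$. For these $t$ the second sum is therefore at least $ct^2\sum_{n\le\pi/|t|}n^{1-\ga}\ge c|t|^\ga$. Hence
\[
R\le C\int_0^f\frac{\mathrm dt}f+C\int_0^\pi\frac{\mathrm dt}{t^{2\ga}}=:R_0\,,
\]
which does not depend on $y$ and is finite because $\ga<1/2$. \qed

\end{document}
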